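\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\step}[2]{\par\smallskip\noindent #1.\ \textit{#2.}}

\begin{document}
\setlength\parindent{0pt}
\advance\parskip4pt

\title{Primal-Dual Contact Representations by Right Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A primal-dual contact representation of a plane graph is a tiling of a triangle by triangles, one for each vertex and one for each inner face. Gon\c{c}alves, L\'ev\^eque and Pinlou conjectured that every 3-connected plane graph has such a representation in which each triangle has a horizontal and a vertical side. We prove this conjecture in a strong form. The triangles can be made arbitrarily close to isosceles, and a representation with integer coordinates can be computed in polynomial time. Exactly isosceles triangles are known not to suffice.

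The construction starts from a degenerate tiling and tilts one diagonal at a time. A discrete harmonic function shows that some tilt always makes the tiling less degenerate.
\end{abstract}

\section{Introduction}

The subject of this paper is tilings that display a planar graph and its dual at the same time. De Fraysseix, Ossona de Mendez and Rosenstiehl represent every planar graph by contacts of triangles~\cite{FOR}. Their construction works on triangulations, and it can be adjusted to produce right triangles with a horizontal and a vertical side. Angelini et al.\ study morphs between such representations~\cite{ACCDR}. The gaps between the triangles are again right triangles, and they represent the faces. Gon\c{c}alves, L\'ev\^eque and Pinlou extend this simultaneous representation of vertices and faces to all 3-connected plane graphs~\cite{GLP12}. They stretch a system of pseudosegments, and in doing so they lose control of the directions. They conjecture that right triangles are still sufficient. Aerts and Felsner give a second proof of the primal-dual theorem, based on discrete harmonic functions, and close their paper with this conjecture~\cite{AF}. We know of no later progress on it.

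The conjecture asks for the following object. A triangle with a horizontal and a vertical side is an \emph{up triangle} if its right angle is at the bottom left, and a \emph{down triangle} if its right angle is at the top right.

\begin{definition}[Right Triangle Representation]\label{d_rtr}
A \emph{right triangle representation} of a plane graph is a tiling of an up triangle $\Delta$ by non-degenerate triangles, an up triangle for each vertex and a down triangle for each inner face. The outer face is represented by the boundary of $\Delta$. We require:
\begin{itemize}
\item[(R1)] For each edge $e=uv$, with incident faces $f$ and $g$, the sets representing $u,v,f,g$ have a common point $p_e$. This point is a corner of exactly three triangles.
\item[(R2)] Two vertices, or two faces, meet only in the points $p_e$ of their common edges.
\item[(R3)] A vertex and a face share a segment if and only if they are incident.
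\end{itemize}
\end{definition}

In the language of~\cite{GLP12} this is a strict tiling primal-dual contact representation by right triangles. We show that every 3-connected plane graph has one, that all hypotenuses can have slope arbitrarily close to $-1$, and that it can be found in polynomial time (Theorem~\ref{t_main}).

Slope exactly $-1$ is not possible in general. Triangulations that are 4-connected do have contact representations by homothetic triangles. Gon\c{c}alves, L\'ev\^eque and Pinlou derived this from Schramm's Convex Packing Theorem, see~\cite{GLP19}, and Schrezenmaier reproved it with Schnyder woods~\cite{Schr}. However, the octahedron with a new vertex in each face has no such representation~\cite{GLP19}. The obstacle is a point where six triangles of the tiling meet. Whole subgraphs may collapse into such a point. In~\cite{GLP19} these points are removed by letting triangles overlap. We have to remove them while keeping a tiling and keeping two of the three directions.

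Throughout, $G$ is a simple plane graph on $n$ vertices with three \emph{suspensions} $s_1,s_2,s_3$ on its outer face. We only need $G$ to be \emph{internally 3-connected}, i.e., adding a vertex adjacent to the suspensions makes it 3-connected. For a 3-connected graph any three outer vertices will do.

In Section~\ref{s_weak} we study representations that may be degenerate and bound how far they move when the slopes change. The area estimate used there is in the spirit of Schramm's extremal length treatment of square tilings~\cite{S93}. Section~\ref{s_main} contains the main argument. We perturb slopes symbolically, as in~\cite{EM}, and show that one of the perturbations must separate two coinciding corners. The certificate is a harmonic function of the kind used by Kenyon and Sheffield~\cite{KS} and by Aerts and Felsner~\cite{AF}. We read it as a lifting of the tiling, and hence, following Maxwell~\cite{M}, as an equilibrium stress. Section~\ref{s_appl} gives consequences for nearly equilateral triangles.

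\section{Weak Representations and Their Stability}\label{s_weak}

Attach a half-edge to each suspension. The half-edges split the outer face into three \emph{outer faces} $f_1,f_2,f_3$, where $f_i$ is not incident to $s_i$. Let $I$ be the set of vertices and inner faces of $G$, and let $m=|I|=O(n)$. We write $e\in t$ if the edge or half-edge $e$ is incident to the vertex or face $t$. The \emph{medial graph} $H$ has the edges and half-edges as its vertices and has an edge for each incident pair of a vertex and a face. Its inner faces correspond to the elements of $I$.

Let $\Delta$ be the triangle with corners $z_1=(1,0)$, $z_2=(0,1)$ and $z_3=(0,0)$. A \emph{slope vector} assigns a number $\mu_t\in[1,2]$ to each vertex and face, with $\mu_t=1$ for $t\in\{s_1,s_2,f_1,f_2,f_3\}$. Put $\sigma_t=1$ for vertices and $\sigma_t=-1$ for faces. We represent $t$ by a triangle
\[
T_t=\{(x,y):\ \sigma_t(x-x_t)\ge0,\ \ \sigma_t(y-y_t)\ge0,\ \ \sigma_t(\ell_t(x)-y)\ge0\},
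\qquad \ell_t(x)=c_t-\mu_tx .
\]
Its width $w_t$ and height $h_t$ satisfy
\[
h_t=\mu_tw_t=\sigma_t(c_t-y_t-\mu_tx_t)\ge 0 .
\]
If $w_t=0$, the triangle is \emph{degenerate}. Its three corners and its hypotenuse are then the same point. The triangles with $t\in I$ are called \emph{tiles}. The \emph{outer triangles} $T_{f_1},T_{f_2},T_{f_3}$ are fixed. They have width~1 and their right angles at $(0,1)$, $(1,0)$ and $(1,1)$, so that $T_{f_i}\cap\Delta$ is the side of $\Delta$ opposite to $z_i$.

\begin{definition}[Packing]
A \emph{packing} with slopes $\mu$ consists of tiles $T_t$, $t\in I$, and of an axis-parallel square $K_e$ of side length $r_e\ge0$ for each vertex $e$ of $H$, such that
\begin{itemize}
\item[(P1)] the tiles and squares lie in $\Delta$ and have disjoint interiors,
\item[(P2)] $T_v$ meets $T_f$ whenever the vertex $v$ is incident to the face $f$, and $K_e$ meets $T_t$ whenever $e\in t$, outer faces included,
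\item[(P3)] the square of the half-edge at $s_i$ is the point $z_i$.
\end{itemize}
A packing in which every $K_e$ is a point $p_e$ is a \emph{weak representation}.
\end{definition}

Packings are provided by the following case of the Convex Packing Theorem, see also~\cite[Section~1]{FSS}.

\begin{theorem}[Schramm~\cite{S90}]\label{t_schramm}
Let the outer vertices of a simple plane triangulation be represented by the sides of a triangle $\Delta$, and let a convex body be given for each inner vertex. Then each inner vertex can be represented by a point of $\Delta$ or by a positive homothet of its body inside $\Delta$, such that the sets have disjoint interiors and the sets of adjacent vertices intersect.
\end{theorem}

\begin{proposition}\label{p_pack}
Every slope vector admits a packing.
\end{proposition}
\begin{proof}
Take the vertices, edges and faces of $G$, with $f_1,f_2,f_3$ in place of the outer face. Join incident pairs and add the cycle $f_1f_2f_3$. As $G$ is 2-connected, this is a simple triangulation, and we apply Theorem~\ref{t_schramm}. It remains to see that $z_i\in T_{s_i}$. The tile of $s_3$ meets both coordinate axes, so its right angle is at $z_3$. The tile of $s_2$ meets the lines $x=0$ and $x+y=1$ and has $\mu_{s_2}=1$, so its top corner is $z_2$. The case of $s_1$ is symmetric.
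\end{proof}

The next lemma tells us when the squares are not needed.

\begin{lemma}\label{l_close}
Suppose that in a packing each edge $e=uv$, with faces $f$ and $g$, satisfies
\begin{equation}\label{e_close}
\min(\ell_u,\ell_v)(a)\ \ge\ \max(\ell_f,\ell_g)(a)\qquad\text{for } a=\max(x_u,x_v).
\end{equation}
Then its tiles are the tiles of a weak representation.
\end{lemma}
\begin{proof}
Let $b=\max(y_u,y_v)$, $a'=\min(x_f,x_g)$ and $b'=\min(y_f,y_g)$. By (P2) we have $a\le a'$ and $b\le b'$. Since neither $T_u,T_v$ nor $T_f,T_g$ overlap,
\[
b\ \ge\ \min(\ell_u,\ell_v)(a)\ \ge\ \max(\ell_f,\ell_g)(a)\ \ge\ \max(\ell_f,\ell_g)(a')\ \ge\ b'\ \ge\ b .
\]
Equality holds throughout, and $p_e=(a,b)$ lies in all four triangles.
\end{proof}

If $v$ and $f$ are incident and $\mu_v=\mu_f$, then (P2) gives $\ell_v\ge\ell_f$ everywhere. In particular, there is a weak representation with $\mu\equiv1$. This will be our starting point.

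\begin{lemma}\label{l_struct}
A weak representation has the following properties.
\begin{itemize}
\item[(a)] The tiles cover $\Delta$. If a tile shares a segment with another triangle, then the two are an incident vertex and face. Each corner of a tile $T_t$ is a point $p_e$ with $e\in t$.
\item[(b)] If $e=uv$ has faces $f$ and $g$, then
\[p_e=(\max(x_u,x_v),\max(y_u,y_v))=(\min(x_f,x_g),\min(y_f,y_g)).\]
\item[(c)] If $T_t=\{p\}$ is degenerate, then $p$ is the right-angle corner, the top corner and the right corner of three non-degenerate up tiles. Each of them can be reached from $t$ through degenerate tiles, with consecutive tiles sharing a vertex of $H$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For $t\in I$ let $\gamma_t$ be the closed polygon through the points $p_e$, $e\in t$, in cyclic order. It lies in $T_t$. With consistent orientations the $\gamma_t$ add up to a curve in $\partial\Delta$ that winds once around $\Delta$. Hence the tiles cover $\Delta$. A generic point of a non-degenerate tile $T_t$ lies in no other tile, so $\gamma_t$ winds around it. Therefore $\gamma_t$ contains all of $\partial T_t$, and the corners of $T_t$ are vertices of $\gamma_t$. Each segment of $\gamma_t$ lies in a triangle incident to $t$, and this gives the second claim.

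(b) Otherwise $T_u\cap T_v$ or $T_f\cap T_g$ has interior points.

(c) Consider the directions $(1,1)$, $(1,-3)$ and $(-3,1)$. From any point of a non-degenerate up tile at least one of them leads into its interior, and at least two do unless the point is a corner. So three such tiles with a common point have their three different corners there, and a corner of $\Delta$ lies in at most one such tile.

Let $S$ be the set of degenerate tiles that can be reached from $t$. They all equal $\{p\}$. If $S$ contains no vertex of $G$, then $t$ is a face and we take three of its vertices. If $S$ contains a vertex $v$, then by Menger's theorem there are paths from $v$ to $s_1,s_2,s_3$ that share only $v$. On each path take the first vertex with a non-degenerate tile. This tile contains $p$. If the path to $s_i$ had no such vertex, then $p=z_i$, and the other two paths would give two non-degenerate up tiles at $z_i$. This is impossible, so we obtain three tiles.
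\end{proof}

We now tilt some of the hypotenuses. It will be important that the effect is proportional to the size of the tilted tiles, however small they are.

\begin{proposition}\label{p_stable}
Let $R$ be a weak representation with slopes $\mu$. Let $D\subseteq I$ be such that every triangle whose hypotenuse shares a segment with the hypotenuse of a member of $D$ belongs to $D$. Let the tiles of $D$ have width at most $W$, and let $\mu'$ be a slope vector obtained from $\mu$ by adding $\delta\ge0$ on $D$. Then in every packing with slopes $\mu'$, each corner of a tile is within $C\delta W$ of its position in $R$. The constant $C$ depends only on $G$.
\end{proposition}
\begin{proof}
Primes refer to the packing. Let $\eta$ be the largest of the numbers $|w'_t-w_t|$ and $r_e$. Constants in this proof depend only on $G$.

\step{1}{Widths Control Positions}
Let $\xi_e$ be the $x$-coordinate of the center of $K_e$ minus that of $p_e$. If $e,e^*\in t$, and $p_e$ is a rightmost and $p_{e^*}$ a leftmost point of the tile $T_t$, then (P2) gives
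\begin{equation}\label{e_chain}
\xi_e\le \xi_{e^*}+2\eta .
\end{equation}
For a degenerate tile this holds in both directions.

Let $e$ be an edge. If its four triangles are non-degenerate, then by Lemma~\ref{l_struct}(b) the point $p_e$ is leftmost in one of its up tiles and rightmost in one of its down triangles. Otherwise Lemma~\ref{l_struct}(c) leads through degenerate tiles to a vertex of $H$ that is leftmost in a non-degenerate up tile, and also to one that is rightmost in such a tile. By Lemma~\ref{l_struct}(a) we can then cross the full width of the tile and continue. Going right, we end at a half-edge, where $\xi=0$. Going left, we end at a half-edge or at a rightmost point of an outer triangle, where $\xi\le\eta$. Summing~(\ref{e_chain}) along the two chains yields $|\xi_e|=O(\eta)$.

Up to an error of $O(\eta)$, the $x$-range of $T'_t$ therefore contains that of $T_t$ and has the same length. Thus $|x'_t-x_t|=O(\eta)$. Since $|h'_t-h_t|\le2\eta+\delta W$, the same argument in the vertical direction gives $|y'_t-y_t|=O(\eta+\delta W)$.

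\step{2}{Area Controls Widths}
Suppose that $T_v$ and $T_f$ share a segment in $R$. Then $v$ and $f$ are incident, so $T'_v$ meets $T'_f$. If the segment is vertical, multiply the inequality $x'_f-x'_v\ge0$ by its height. If it is horizontal, multiply $y'_f-y'_v\ge0$ by its width. If it lies on the hypotenuses, then $\mu'_v=\mu'_f$, and we multiply $c'_v-c'_f\ge0$ by its width. In the sum of all these inequalities the outer triangles contribute $-1$. Hence
\[
1\ \le\ \sum_{t\in I}\sigma_tw_t(c'_t-y'_t-\mu_tx'_t)\ =\ \sum_{t\in I}w_th'_t+\delta\sum_{t\in D}\sigma_tw_tx'_t .
\]
Comparing areas gives $\sum w_th_t=1$ and $\sum w'_th'_t+\sum r_e^2\le1$. In $R$ the hypotenuses of the up tiles of $D$ and those of the down tiles of $D$ cover the same segments. Integrating $x\,dx$ over both gives $\sum_{D}\sigma_tw_t(x_t+\sigma_tw_t/2)=0$. Altogether,
\begin{align*}
\eta^2\ \le\ \sum_{I}\mu'_t(w'_t-w_t)^2+\sum r_e^2
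&\ \le\ 1-2\sum_I w_th'_t+1+\delta\sum_Dw_t^2\\
&\ \le\ 2\delta\sum_D\sigma_tw_t(x'_t-x_t)\ =\ O(\delta W\eta).
\end{align*}
So $\eta=O(\delta W)$, and Step~1 completes the proof.
\end{proof}

The case $\delta=0$ shows that a slope vector has at most one weak representation.

From now on the slopes depend on a small parameter $\tau>0$. Each $\mu_t$ is $1$ plus a sum of powers $\tau^i$ with integers $i\ge1$. We call $\mu$ \emph{short} if each sum has at most $3m$ terms and all exponents are at most $3m$.

\begin{proposition}\label{p_compute}
Suppose that $\mu$ has a weak representation for all small $\tau$. Then for small $\tau$ its coordinates are rational functions of $\tau$. If $\mu$ is short, then the following holds for some $\tau_0=n^{-O(n)}$.
\begin{itemize}
\item[(a)] The functions have a common denominator. This denominator and the numerators are integer polynomials of degree $O(n^2)$ with coefficients of size $n^{O(n)}$, and they can be computed in polynomial time.
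\item[(b)] They describe a weak representation for all $\tau\in(0,\tau_0]$. The position of each corner relative to each side line is the same for all these $\tau$.
\end{itemize}
\end{proposition}
\begin{proof}
Take $x_t,y_t,w_t$ and the points $p_e$ as variables. Require $p_e\in T_t$ for $e\in t\in I$, and $p_e\in\Delta\cap T_{f_i}$ for $e\in f_i$. This is a system $Az\ge b$ of $O(n)$ linear inequalities with coefficients $0,\pm1,\pm\mu_t$. The winding argument of Lemma~\ref{l_struct}(a) shows that the tiles of every solution cover $\Delta$. So $z^{\top}Qz:=\sum\mu_tw_t^2\ge1$. If equality holds, then the non-degenerate tiles lie in $\Delta$ and do not overlap, and by connectivity the degenerate ones lie in $\Delta$ too. Thus a weak representation, if there is one, is the unique minimizer $z^*$ of $z^{\top}Qz$.

By the optimality conditions and Carath\'eodory's theorem there is a basis $J$ of the rows of $A$ that are tight at $z^*$, and a vector $\nu\ge0$, with
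\begin{equation}\label{e_kkt}
Qz^*=A_J^{\top}\nu,\qquad A_Jz^*=b_J .
\end{equation}
This square system is non-singular. Indeed, if $(\zeta,\nu')$ is in its kernel, then $A_J\zeta=0$ and $\zeta^{\top}Q\zeta=0$. Then $z^*+s\zeta$ is a minimizer for small $s$, so $\zeta=0$ and $\nu'=0$.

Solve~(\ref{e_kkt}) for variable $\tau$ by Cramer's rule. Whether the result is defined and satisfies $Az\ge b$ and $\nu\ge0$ depends on the signs of finitely many integer polynomials, and so do the positions of corners relative to side lines. Choose $\tau_0$ such that, for all $J$, those polynomials that are not identically zero have no root in $(0,\tau_0]$, and such that $\mu_t\le 2$ there. Then a set $J$ that works for one $\tau\in(0,\tau_0]$ works for all of them. The minimum is a rational function that equals 1 for small $\tau$, hence on the whole interval.

For short $\mu$, expanding the determinants bounds the degrees by $O(n^2)$ and the coefficients by $n^{O(n)}$. So we can take $\tau_0=n^{-O(n)}$. Convex quadratic programs with rational data can be solved exactly in polynomial time~\cite{KTK}. We do this at $\tau=\tau_0$, find $J$ by linear programming, and obtain the determinants by interpolation.
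\end{proof}

\section{Removing the Degeneracies}\label{s_main}

In this section $R$ is a weak representation as in Proposition~\ref{p_compute}, viewed as a function of $\tau$. Limits and the symbols $O(\tau^k)$ and $o(\cdot)$ refer to $\tau\to0$ with $G$ and $\mu$ fixed. Note that all $\mu_t$ tend to~1. The \emph{order} of a rational function is its order of vanishing at $0$. The order of a triangle is the order of its width, which is $\infty$ for a degenerate tile.

\begin{definition}[Level $k$]
Let $k\ge1$ be an integer. Two sets are \emph{$k$-close} if their distance is $O(\tau^k)$. A tile or outer triangle is \emph{$k$-big} if its order is less than $k$. Relate two triangles if their hypotenuses are $k$-close. The classes of the equivalence relation generated in this way are the \emph{$k$-diagonals}. We say that $R$ is \emph{$k$-coherent} if $\mu$ is constant on each $k$-diagonal.
\end{definition}

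Being $k$-close is an equivalence relation on the $3m$ corners of the tiles. Let $N_k(R)$ be the number of its classes. This number measures our progress. Clearly $N_k(R)\le N_{k+1}(R)\le 3m$, and $k$-coherence implies $(k+1)$-coherence.

At level $k$ we say that a point is \emph{at a corner} of a triangle if it is $k$-close to that corner. It is \emph{inside a side} if it is $k$-close to the side but not to its ends.

\begin{lemma}\label{l_local}
Let $p\in\Delta$ be a point whose coordinates are rational functions of $\tau$. At level $k$, the $k$-big triangles that are $k$-close to $p$ form one of the following patterns.
\begin{itemize}
\item[(L1)] There are at most two of them, and $p$ is at none of their corners.
\item[(L2)] The point $p$ is at a corner of $\Delta$. Only one of them is a tile, and $p$ is at a corner of this tile.
\item[(L3)] There are two up and two down triangles. The point $p$ is inside a side of one and at a corner of the other three, which are tiles. We call $p$ a \emph{junction}.
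\item[(L4)] There are three up and three down tiles, and $p$ is at a corner of each. We call $p$ a \emph{star}.
\end{itemize}
Up and down triangles alternate around $p$. Every tile that is not $k$-big is $k$-close to a star.
\end{lemma}
\begin{proof}
Magnify the picture around $p$ by the factor $\tau^{-k+1/2}$ and pass to the limit. The slack at $p$ of each inequality defining a triangle has order at least $k$ or at most $k-1$. So the $k$-big triangles that are $k$-close to $p$ become cones with apex at the origin. All other triangles disappear or shrink to the origin.

The lines $x=0$, $y=0$ and $x+y=0$ cut the plane into six sectors, which are alternately corners of up and of down triangles. Each cone is the whole plane, a single sector, or three consecutive sectors of which the outer two have the type of the triangle. If $p$ is at a corner of $\Delta$, then the cones of the tiles fill one sector. Otherwise the cones tile the plane. The partitions $6$, $3+3$, $3+1+1+1$ and $1+\dots+1$ give the list.

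For the last claim repeat the second part of the proof of Lemma~\ref{l_struct}(c), with ``not $k$-big'' for ``degenerate'' and ``is $k$-close to'' for ``contains''. The case of a corner of $\Delta$ is excluded by (L2). We find three $k$-big up tiles that are $k$-close to one point, and this point is a star.
\end{proof}

A $k$-diagonal $D$ is \emph{free} if it contains a $k$-big tile and no outer triangle. Let $j(D)<k$ be the least order of its tiles. To \emph{tilt} $D$ means to add $\tau^{k-j(D)}$ to $\mu_t$ for all $t\in D$. The result is a slope vector for small $\tau$, because $s_1$ and $s_2$ belong to the $k$-diagonal of $f_3$.

\begin{lemma}\label{l_tilt}
Let $R$ be $k$-coherent and let $D$ be a free $k$-diagonal. The slope vector obtained by tilting $D$ has a weak representation $R^D$ for all small $\tau$. Its corners are $k$-close to the corresponding corners of $R$. In particular, $R^D$ is $k$-coherent and $N_k(R^D)=N_k(R)$.
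\end{lemma}
\begin{proof}
Proposition~\ref{p_pack} gives a packing with the new slopes. By Proposition~\ref{p_stable} its corners are within $O(\tau^k)$ of those of $R$. We verify~(\ref{e_close}) for an edge $e$, an end $v$ of $e$ and a face $f$ of $e$.

If $v$ and $f$ belong to the same $k$-diagonal, then their new slopes are equal and $\ell'_v\ge\ell'_f$ everywhere. Otherwise let $a$ be the $x$-coordinate of $p_e$ in $R$. The points $(a,\ell_v(a))$ and $(a,\ell_f(a))$ lie on the two hypotenuses, weakly above and below $p_e$. These hypotenuses are not $k$-close, so $(\ell_v(a)-\ell_f(a))/\tau^k\to\infty$. By Lemma~\ref{l_struct}(b), the difference that occurs in~(\ref{e_close}) is $\ell_v(a)-\ell_f(a)+O(\tau^k)$. It is therefore positive for small $\tau$, and Lemma~\ref{l_close} applies.

Moving corners by $O(\tau^k)$ changes neither the $k$-diagonals nor $N_k$.
\end{proof}

The next proposition is the heart of the proof. It says that the stars cannot survive all tilts.

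\begin{proposition}\label{p_key}
Let $R$ be $k$-coherent and suppose that it has a star at level $k$. Then $N_{k+1}(R)>N_k(R)$, or $N_{k+1}(R^D)>N_k(R)$ for some free $k$-diagonal $D$.
\end{proposition}
\begin{proof}
Assume that $N_{k+1}=N_k$ holds for $R$ and for every $R^D$. In Steps 1--3 we attach a number $M_D$ to each free $k$-diagonal and show that it is zero. In Steps 4--7 we find a free $k$-diagonal with $M_D\neq0$.

\step{1}{The Skeleton}
A \emph{node} is a class of $k$-close corners of $k$-big tiles. We identify it with one of these corners. By Lemma~\ref{l_local} a node is a junction, a star, or at a corner of $\Delta$. The nodes \emph{on} a side are those that are $k$-close to it. Two nodes that are consecutive on a side of a $k$-big tile form an \emph{arc}.

If an arc leaves a node along a side of $T_t$, then exactly one other $k$-big triangle has a side leaving that node in the same limit direction. The two sides are parallel. For hypotenuses this is where coherence is used. Hence the next node is the same on both sides. So every arc belongs to exactly one up triangle and one down triangle.

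The \emph{length} $\lambda_\alpha$ of an arc $\alpha$ is the absolute difference of the $y$-coordinates of its nodes if it is vertical, and of the $x$-coordinates if it is horizontal or diagonal. Lengths have order less than $k$. Consequently, if two arcs leave a node in opposite directions, then $2x+y$ increases strictly along one of them. In particular, each node is joined by a path to a node on $\partial\Delta$.

\step{2}{A Harmonic Function}
Put $\varphi=0$ at the nodes on $\partial\Delta$ and $\varphi=1$ at the stars. These nodes are the \emph{poles}. Every other node is a junction inside a side of a tile. There we require that $\varphi$ is the linear interpolation, with respect to the lengths, of its values at the two neighbors on that side.

Take any function that satisfies the interpolation equations. Among the nodes where it is maximal, one with largest $2x+y$ is a pole, and the same holds for the minimum. So the system has a unique solution. Its values are rational functions of $\tau$ between 0 and 1. Since there is a star, $\varphi$ changes along some arc.

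The difference quotient of $\varphi$ is the same for all arcs of one side of a tile. Multiply $\varphi$ by a power of $\tau$ such that all these quotients are bounded and not all of them tend to~0. For a $k$-big tile $t$ let $g_t\in\mathbb R^2$ consist of the limits of the quotients on its horizontal and its vertical side, taken in the direction of increasing $x$ and $y$. All three sides have length $w_t(1+o(1))$. Hence the quotient on the hypotenuse, in the direction of increasing $x$, tends to $\langle g_t,(1,-1)\rangle$. It follows that some $g_t$ is non-zero, and that
\begin{equation}\label{e_grad}
\varphi(b)-\varphi(a)=\langle g_t,b-a\rangle+o(|b-a|)\qquad\text{for all nodes $a,b$ on $T_t$.}
\end{equation}
For nodes on different sides, pass through the common corner. With $g_t=0$, equation~(\ref{e_grad}) also holds for the outer triangles.

If an arc $\alpha$ belongs to $T_v$ and $T_f$, then by~(\ref{e_grad}) the vector $g_v-g_f$ is orthogonal to the limit direction of $\alpha$. For a diagonal arc we write $g_v-g_f=\omega_\alpha\cdot(1,1)$. Its two triangles lie in the same $k$-diagonal. For a free $k$-diagonal $D$ define
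\[
M_D=\sum_{\alpha}\omega_\alpha\lim\frac{\lambda_\alpha}{\tau^{j(D)}},
\]
where the sum is over the diagonal arcs of the tiles of $D$.

\step{3}{Equilibrium}
We show that $M_D=0$. Since $N_{k+1}=N_k$, corners that are $k$-close are $(k+1)$-close. So levels $k$ and $k+1$ have the same big tiles and the same nodes. By Lemma~\ref{l_local}, each node has the same pattern at both levels. Thus every node is $(k+1)$-close to the sides on which it lies. The same is true in $R^D$, which has the same skeleton as $R$.

Let $a'$ be the position in $R^D$ of the node $a$, and let $u(a)=\lim\,(a'-a)/\tau^k$. Orient each arc counterclockwise around its up triangle. For an arc $\alpha$ from $a$ to $b$ put $u_\alpha=u(b)-u(a)$. If $\alpha$ is horizontal, then so is $u_\alpha$, and if $\alpha$ is vertical, then so is $u_\alpha$. If $\alpha$ is a diagonal arc of the tile $t$, then
\[
\langle(\mu_t,1),b-a\rangle=O(\tau^{k+1})\qquad\text{and}\qquad\langle(\mu'_t,1),b'-a'\rangle=O(\tau^{k+1}).
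\]
Subtract and divide by $\tau^k$. This shows that $\langle(1,1),u_\alpha\rangle$ is $\lim\lambda_\alpha/\tau^{j(D)}$ if $t\in D$, and $0$ otherwise. The vectors $u_\alpha$ sum to zero around each tile. Summing over the $k$-big tiles, we get
\[
0=\sum_t\sigma_t\Big\langle g_t,\sum_{\alpha\text{ on }T_t}u_\alpha\Big\rangle=\sum_\alpha\langle g_{v(\alpha)}-g_{f(\alpha)},u_\alpha\rangle=M_D ,
\]
where $v(\alpha)$ and $f(\alpha)$ are the up and the down triangle of $\alpha$.

\step{4}{The Limit Picture}
Let $j<k$ be the least order of a tile with $g_t\ne0$, and let $q$ be a node on such a tile. Magnify the picture around $q$ by $\tau^{-j}$ and pass to the limit. Nodes and triangles within $O(\tau^j)$ of $q$ are \emph{visible}. Visible tiles of order $j$ converge to non-degenerate isosceles triangles. Those of larger order converge to points.

If $j=0$, then the limit triangles tile a translate of $\Delta$. We call its complement the \emph{frame}, and we call the three outer triangles the \emph{frame triangles}. If $j>0$, then $q$ lies on a tile that is not $j$-big, so $q$ is a star at level $j$ by Lemma~\ref{l_local}. Now the frame triangles are the six tiles of this star. They are the only visible triangles of order less than $j$. They converge to six translated sectors, whose union is the frame. The rest of the plane is bounded and is tiled by the limit triangles, so consecutive sectors share a ray. In both cases the frame triangles have $g_t=0$, and
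\begin{equation}\label{e_two}
\text{the limits of their hypotenuses lie on at most two lines.}
\end{equation}

Two regions of the limit picture that share a segment come from triangles that share an arc with a visible end. We start at $q$, pass from region to region, and use~(\ref{e_grad}). This shows that $(\varphi(a)-\varphi(q))/\tau^j$ has a finite limit at every visible node $a$ of these triangles. It also shows that the limits extend to a continuous function $\psi$ on the plane, which is affine with gradient $g_t$ on each limit triangle and is constant on the frame. Subtract this constant. Then $\psi$ has compact support and is not identically zero.

\step{5}{No Negative Values}
Among the visible nodes with minimal $\varphi$, take a node $a$ with largest $2x+y$. It is not a star, since stars have the maximal value and $\varphi$ is not constant on the visible nodes. It is not inside a side of a tile of order at least $j$. Otherwise both its neighbors on that side would be visible and have the same value, and one of them would have larger $2x+y$. Hence $a$ lies on a frame triangle. It follows that $\psi\ge0$.

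\step{6}{Three Lines}
Let $\rho(c)=\int\psi(x,c-x)\,dx$. This function is continuous and non-negative, has compact support, and is not identically zero. The derivative $\psi_y$ is constant on each region and does not jump across vertical sides. Along a horizontal line it therefore jumps only at diagonal arcs, and there by $-\omega_\alpha$. For a smooth function $\chi$, integration by parts in $y$ and then in $x$ gives
\[
\int\rho\,\chi''=\iint\psi\,\chi''(x+y)=-\iint\psi_y\,\chi'(x+y)=-\sum_\alpha\omega_\alpha\bar\lambda_\alpha\,\chi(c_\alpha).
\]
The sum is over the diagonal arcs with two visible ends. Here $\bar\lambda_\alpha=\lim\lambda_\alpha/\tau^j$, and $\alpha$ converges into the line $x+y=c_\alpha$. Arcs with an unbounded limit lie between two frame triangles and have $\omega_\alpha=0$.

Thus $\rho$ is piecewise linear, and it bends at $c$ exactly if $\sum_{c_\alpha=c}\omega_\alpha\bar\lambda_\alpha\ne0$. It bends at both ends of its support and at a maximum. So there are at least three lines with a non-zero sum.

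\step{7}{A Free Diagonal}
By~(\ref{e_two}), one of these lines, say $\Lambda$, does not meet the limit of the hypotenuse of any frame triangle. Split its sum according to $k$-diagonals, and let $D$ be one with a non-zero share. Then $D$ contains a tile of order $j$ whose hypotenuse converges into $\Lambda$.

Suppose that a hypotenuse converges to a segment or point of $\Lambda$ and is $k$-close to a second hypotenuse. The limit of the second one meets $\Lambda$ and, since all slopes tend to $-1$, lies in $\Lambda$. Its triangle is visible and is not a frame triangle. Hence it is a tile of order at least $j$, and its hypotenuse again converges to a segment or point of $\Lambda$. By induction this holds for all members of $D$. So $D$ is free, $j(D)=j$, and the share of $D$ is exactly $M_D$. This contradicts Step~3.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{t_main}
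Let $G$ be an internally 3-connected plane graph on $n$ vertices and let $0<\varepsilon<1$. Then $G$ has a right triangle representation in which every hypotenuse has slope between $-1-\varepsilon$ and $-1$. Such a representation, with integer coordinates of $O(n^3\log n+n^2\log(1/\varepsilon))$ bits, can be computed in time polynomial in $n$ and $\log(1/\varepsilon)$.
\end{theorem}
\begin{proof}
We first construct a weak representation and then show that it satisfies Definition~\ref{d_rtr}.

\step{1}{The Algorithm}
Let $R_1$ be the weak representation with $\mu\equiv1$. It is 1-coherent. Given a $k$-coherent $R_k$, the candidates are $R_k$ itself and the representations $R_k^D$ for the free $k$-diagonals $D$. If a candidate has $N_{k+1}>N_k(R_k)$, take it as $R_{k+1}$. It is $(k+1)$-coherent by Lemma~\ref{l_tilt}. If there is no such candidate, stop with $R=R_k$.

The numbers $N_k(R_k)$ increase strictly and are at most $3m$, so we stop with $k\le3m$. Each round adds at most one power $\tau^i$, with $1\le i\le k$, to each slope. Hence all slope vectors that occur are short. By Proposition~\ref{p_compute}, each of the $O(n^2)$ candidates can be computed in polynomial time as a list of rational functions. From this list we read off the orders, the $k$-diagonals and the numbers $N_k$ and $N_{k+1}$.

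\step{2}{No Degeneracy}
By Proposition~\ref{p_key}, $R$ has no star at level $k$. By Lemma~\ref{l_local}, all tiles are $k$-big, and so they are non-degenerate. A star at a higher level would be a star at level $k$, so there is none. At a sufficiently high level, a corner or a point $p_e$ is close to a corner, side or triangle only if it belongs to it. Hence for small $\tau$ the patterns of Lemma~\ref{l_local} hold exactly. Each corner of $\Delta$ belongs to one tile, and every other corner of a tile is a junction.

\step{3}{The Right Contacts}
Each junction uses three of the $3m$ corners. So there are $m-1$ junctions, and by Euler's formula this is the number of edges of $G$. For an edge $e$ the point $p_e$ lies in four triangles, hence it is a junction. This is (R1). A junction lies in only two up tiles and $G$ is simple, so different edges give different junctions. Therefore every junction is a point $p_e$.

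Two up triangles, or two down triangles, with disjoint interiors can meet only in a single point, which is a corner of one of them. Unless both are outer triangles, this point is a junction $p_e$, and both are among the four triangles of $e$. This is (R2). An incident vertex and face share two distinct points $p_e$, and hence a segment. With Lemma~\ref{l_struct}(a) this gives (R3).

\step{4}{Coordinates}
By Proposition~\ref{p_compute}(b), these conclusions hold for all $\tau\in(0,\tau_0]$. Take $\tau=1/Z$, where $Z$ is the least integer that is at least $\max(1/\tau_0,\,3m/\varepsilon)$. Then $1\le\mu_t\le1+\varepsilon$. By Proposition~\ref{p_compute}(a), clearing the common denominator gives integers of $O(n^2\log Z)$ bits.
\end{proof}

\section{Applications to Nearly Equilateral Triangles}\label{s_appl}

An affine map that makes $\Delta$ equilateral turns the tiles of Theorem~\ref{t_main} into triangles with all angles $60^\circ+O(\varepsilon)$. Every planar graph is an induced subgraph of a triangulation of linear size. Keeping only the triangles of its vertices, we obtain the following.

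\begin{corollary}\label{c_planar}
For every $\varepsilon>0$, every planar graph has a contact representation by triangles in which each triangle has two sides parallel to the corresponding sides of a fixed equilateral triangle, and a third side that deviates by an angle of at most $\varepsilon$. It can be computed in time polynomial in $n$ and $\log(1/\varepsilon)$.
\end{corollary}

The example from the introduction shows that neither Theorem~\ref{t_main} nor Corollary~\ref{c_planar} can be improved to homothetic triangles.

The theorem also bears on straight line triangle representations (SLTRs), i.e., plane straight line drawings whose faces are all triangles. Aerts and Felsner raise the problem of maximizing the smallest angle of an SLTR with given flat angles. They call a plane graph \emph{almost 4-regular} if three outer vertices have degree~2 and all other vertices have degree~4. They prove that such a graph has an SLTR if and only if it is a triangle or the medial graph of an internally 3-connected graph~\cite[Theorem~4]{AF}. For these graphs we can determine the optimum when the flat angles may be chosen.

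\begin{corollary}
If an almost 4-regular plane graph has an SLTR, then the supremum of the smallest angle over all its SLTRs is $60^\circ$.
\end{corollary}
\begin{proof}
No triangle has a smallest angle above $60^\circ$. For the lower bound we may assume that the graph is the medial graph $H$ of an internally 3-connected graph $G$. In the representation of Theorem~\ref{t_main}, the segment shared by $T_v$ and $T_f$ ends in the two points $p_e$ with $e\in v$ and $e\in f$. So the tiling is an SLTR of $H$. Now apply the affine map and let $\varepsilon$ tend to~0.
\end{proof}

\section{Conclusion and Open Problems}

We have proved the conjecture of Gon\c{c}alves, L\'ev\^eque and Pinlou, with triangles that are almost isosceles and with a polynomial time construction. The construction may use a linear number of different slopes for the hypotenuses, while a single slope is not enough. Is there a constant number of slopes that suffices for all 3-connected plane graphs?

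Every primal-dual contact representation induces a Schnyder wood, and with arbitrary triangles every Schnyder wood occurs~\cite{GLP12}. In our construction the Schnyder wood emerges only at the end. It would be interesting to characterize the Schnyder woods that can be realized by right triangles. This might lead to a purely combinatorial algorithm and to smaller coordinates.

\end{document}
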